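\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LM}{\mathcal{LM}}

\title{\bf Fusion of Kac and Irreducible Representations in\\ Critical Percolation and the Logarithmic Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the fusion algebra generated by all Kac representations, their contragredients and all irreducible Virasoro representations of the extended Kac table. The result holds for critical percolation and for every other logarithmic minimal model $\LM(p,p')$ with $p,p'\ge2$. Fusion is the tensor product of Huang, Lepowsky and Zhang. We list the indecomposable representations that occur, compute their endomorphism algebras and ranks, and decompose every product. The rank never exceeds 3. Apart from finitely many exceptional representations, the algebra is the tensor product of two rings of quantum $s\ell(2)$ modules over the representation ring of classical $s\ell(2)$. The fusion rules conjectured for critical percolation by Rasmussen and Pearce describe a subalgebra and are thereby proved.
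\end{abstract}

\section{Introduction}

Critical percolation is the best-known member, $\LM(2,3)$, of the family of logarithmic minimal models \cite{PRZ}. Fusion in these models produces representations on which $L_0$ has Jordan cells. The size of the largest cell is called the rank. Eberle and Flohr \cite{EF} computed individual products level by level and encountered rank 3, while Read and Saleur \cite{RS} obtained rules along one edge of the Kac table from the lattice. Rasmussen and Pearce conjectured closed rules for the \emph{fundamental} algebra generated by the Kac representations $(2,1)$ and $(1,2)$, first for percolation \cite{RP1} and then in general \cite{RP2}. In \cite{RP1} they left open the algebra of all Kac representations, and they excluded the irreducible subquotients of $(1,1)$ and $(1,2)$.

For $\LM(1,p)$, general Kac representations were treated conjecturally in \cite{Ras} and on the quantum group side in \cite{BGT}. Temperley--Lieb versions of these rules appear in \cite{GV,Bel}. For $p,p'\ge2$, Morin-Duchesne, Rasmussen and Ridout \cite{MRR} gave a definition of the Kac representations, predicted the characters of their products and worked out examples.

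The rigorous theory starts from the tensor category of \cite{CJORY}. McRae and Sopin determined the fusion of $(2,1)$ and $(1,2)$ with Kac and irreducible representations, and proved that $(r,1)\otimes(1,s)=(r,s)$ \cite{MS1}. They later found the products within one family of irreducible representations \cite{MS2}. McRae and Yang \cite{MY} constructed a tensor functor into this category for each edge of the Kac table, and Xu \cite{Xu} has established the exactness and Drinfeld--Sokolov realization of these functors. For the triplet extension of the Virasoro algebra, Nakano \cite{Nak} derived the analogue of the fundamental algebra and the products of irreducible modules.

In this paper we treat the two directions of the Kac table together and compute the whole algebra generated by the Kac, contragredient Kac and irreducible representations. To our knowledge, the products of general Kac representations have not been determined before, and no complete proof of the conjecture of \cite{RP1} has appeared. The idea that two quantum groups govern these models goes back to \cite{FGST}. The contragredient vacuum acts as a second identity in \cite{GRW,MS2}, and it does so here too. Our main step is a formula for spaces of homomorphisms that involves both directions at once (Lemma~\ref{hom}).

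\subsection{Kac Representations}

Fix coprime integers $p,p'\ge2$. Their roles are symmetric, so we may assume that $p'$ is odd. The central charge and conformal weights are
\begin{equation}
c=1-\frac{6(p'-p)^2}{pp'},\qquad \Delta_{r,s}=\frac{(p'r-ps)^2-(p'-p)^2}{4pp'},\qquad r,s\ge1 .
\end{equation}
Let $L_{r,s}$ be the irreducible representation of weight $\Delta_{r,s}$. Let $\cO$ be the category of finite-length Virasoro representations with composition factors among the $L_{r,s}$, and write $X^*$ for the contragredient of $X$. The Kac representation $K_{r,s}$, denoted $(r,s)$ above, is the submodule of the Feigin--Fuchs module $\mathcal F_{r,s}$ generated by the vectors of weight less than $\Delta_{r,s}+rs$ \cite{MRR}. We put $K_{0,s}=0$ and
\[
\one=K_{1,1},\qquad I=L_{2p-1,1},\qquad E=L_{1,1},\qquad D=\one^* .
\]
For $r=kp+a$ with $0<a<p$, put $r^+=(k+2)p-a$ and, if $k\ge1$, $r^-=kp-a$. An equality of representations means an isomorphism.

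We use the following known results, together with their images under the exchange of the two directions.
\begin{itemize}
\item[(V1)] Fusion makes $\cO$ a braided monoidal category with unit $\one$ and twist $\theta=e^{2\pi iL_0}$, and it is right exact \cite{CJORY}. There is a natural isomorphism $\Hom(X\otimes Y,D)=\Hom(X,Y^*)$ \cite{ALSW}.

\item[(V2)] The irreducible representations in $\cO$ are the minimal-model ones $L_{a,b}=L_{p-a,p'-b}$, with $0<a<p$ and $0<b<p'$, and the pairwise distinct representations
\[
L^k_{a,b}:=L_{(k+1)p-a,\,b}=L_{a,\,(k+1)p'-b},\qquad k\ge1,\quad 1\le a\le p,\quad 1\le b\le p'.
\]
The only non-trivial submodule of the vertex algebra $\one$ is the ideal $I=L^1_{1,1}$, and $\one/I=E$. The representations annihilated by $I$ are the direct sums of minimal-model irreducibles \cite{Wang}. We call them \emph{minimal}.

\item[(V3)] Let $1\le b\le p'$. If $p\mid r$ then $K_{r,b}=L_{r,b}$, and if $r<p$ then $K_{r,p'}=L_{r^+,p'}$. In all other cases $K_{r,b}$ is a highest-weight module of length two, with top $L_{r,b}$ and socle $L_{r^+,b}$ \cite{MRR}, \cite[Section 2.3]{MS1}.

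\item[(V4)] $K_{r,1}\otimes K_{1,s}=K_{r,s}$, and there are exact sequences \cite[Theorem 1.1]{MS1}
\[
0\to K_{r-1,s}\to K_{2,1}\otimes K_{r,s}\to K_{r+1,s}\to0 .
\]

\item[(V5)] $I\otimes I=D$, and $I\otimes L^k_{1,1}=L^k_{1,1}$ for $k\ge2$ \cite[Theorem 2.1]{MS2}.
\end{itemize}

\subsection{Tilting Modules}

Let $\cU$ be the rigid tensor category of finite-dimensional weight modules for Lusztig's quantum $s\ell(2)$ at $e^{i\pi p'/p}$. Let $\ell_r$, $\nabla_r$ and $t_r$ be the irreducible, dual Weyl and indecomposable tilting modules of highest weight $r-1$, with $\nabla_0=t_0=0$. The character of $\nabla_r$ is $\chi_r=(z^r-z^{-r})/(z-z^{-1})$, and
\[
\chi_r\chi_{r'}=\sum_{j\in S(r,r')}\chi_j,\qquad S(r,r')=\{|r-r'|+1,\ |r-r'|+3,\ \dots,\ r+r'-1\}.
\]
The next three facts are standard \cite{Lus,And,AT}.
\begin{itemize}
\item[(Q1)] If $r\le p$ or $p\mid r$, then $t_r=\nabla_r=\ell_r$. Otherwise there are non-split exact sequences
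\[
0\to\ell_r\to\nabla_r\to\ell_{r^-}\to0,\qquad 0\to\nabla_{r^-}\to t_r\to\nabla_r\to0 .
\]
In that case $t_r$ has top and socle $\ell_{r^-}$, and $\End t_r=\C\oplus\C\nu_r$, where $\nu_r$ maps the top onto the socle. For all $r$ there is an exact sequence $0\to\nabla_{r-1}\to t_2\otimes\nabla_r\to\nabla_{r+1}\to0$.

\item[(Q2)] Tilting modules are self-dual, closed under tensor products and determined by their characters. Higher Ext groups between them vanish, and $\dim\Hom$ is the scalar product of characters in which the $\chi_r$ are orthonormal. The $t_r$ with $r\ge p$ are the indecomposable projective modules. Projective modules are injective and form a tensor ideal.

\item[(Q3)] The module $v_k=\ell_{(k-1)p+1}$ has character $\chi_k(z^p)$. One has $v_k\otimes v_l=\bigoplus_{j\in S(k,l)}v_j$, and $v_k\otimes t_a=\ell_{(k-1)p+a}$ for $1\le a\le p$. Also $v_k\otimes t_{p+a}=t_{kp+a}$ for $0\le a<p$.
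\end{itemize}
The $v_k$ thus span the representation ring $\Lambda=\mathbb Z[v_2]$ of classical $s\ell(2)$. We write $[\lambda:v_j]$ for the coefficient of $v_j$ in $\lambda\in\Lambda$.

McRae and Yang \cite{MY} identify the tilting modules with the projective objects in the Kazhdan--Lusztig category of affine $s\ell(2)$ at level $-2+p/p'$. They show which of these are logarithmic, and they construct a braided functor to $\cO$. We need the following part of their results.
\begin{itemize}
\item[(Q4)] The tilting modules carry a braiding and a twist, and admit a linear braided monoidal functor $F$ to $\cO$ with $F(t_2)=K_{2,1}$. The twist is a scalar on $t_2$. It is not a scalar on $t_r$ when $r>p$ and $p\nmid r$.
\end{itemize}
Put $T_r=F(t_r)$. This representation is rigid and self-dual. Hence $T_r\otimes-$ is exact and self-adjoint, and (V1) gives $(T_r\otimes X)^*=T_r\otimes X^*$.

These objects describe the horizontal direction. A bar denotes their vertical counterparts, obtained by exchanging $p$ and $p'$. For example, $\bar F(\bar t_2)=K_{1,2}$. We use the same ring $\Lambda$ in both directions.

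\section{Fusion Algebras}

For $m\ge0$ and $0<a<p$, put $x_{m,a}=\nabla_{mp+a}$ and $x_{-m,a}=\nabla_{mp+a}^*$. Both equal $t_a$ when $m=0$. The horizontal labels are
\[
\cX=\{x_{m,a}:\ m\in\mathbb Z,\ 0<a<p\}\ \cup\ \{t_{p+a}:\ 0\le a<p\}.
\]
The set $\bar\cX$ of vertical labels consists likewise of modules $y_{n,b}$ and $\bar t_{p'+b}$. Put $e(x)=1$ if $x=t_{p+a}$ with $a>0$, and $e(x)=0$ otherwise. Define $e(y)$ in the same way.

Let $S_p(a,a')=\{c\in S(a,a'):c<2p-a-a'\}$. We show in Lemma~\ref{quantum} that
\begin{equation}\label{rule}
x_{m,a}\otimes x_{m',a'}=\bigoplus_{c\in S_p(a,a')}x_{m+m',c}\ \oplus\ P
\end{equation}
with $P$ projective. A product with a projective factor consists of such a $P$ alone. In either case we can read off $\ch P=\sum_r g_r\chi_r$, and by (Q1) the multiplicity of $t_r$ in $P$, for $r\ge p$, is
\begin{equation}\label{mult}
g_r\quad\text{if }p\mid r,\qquad\qquad g_r-g_{r^+}+g_{r^{++}}-\cdots\quad\text{if }p\nmid r .
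\end{equation}
Since $t_{ip+a}=v_i\otimes t_{p+a}$, these formulas give explicit integers $N_{xx'}^{iu}\ge0$ such that
\[
x\otimes x'=\bigoplus_{i\ge1,\ u\in\cX}N_{xx'}^{iu}\ v_i\otimes u,\qquad x,x'\in\cX .
\]

For $x\in\cU$, choose a projective resolution $P_\bullet\to x$ and put $\Phi(x)=H_0(F(P_\bullet))$. Define
\begin{equation}\label{B}
V_k=\Phi(v_k),\qquad B_k(x,y)=V_k\otimes\Phi(x)\otimes\bar\Phi(y),\qquad k\ge1,\quad x\in\cX,\quad y\in\bar\cX .
\end{equation}
We will see that the factors are familiar representations:
\[
V_1=D,\quad V_k=L^k_{1,1}\ \ (k\ge2),\quad \Phi(\nabla_r)=D\otimes K_{r,1},\quad\Phi(\nabla_r^*)=K_{r,1}^*,\quad\Phi(t_r)=T_r\ \ (r\ge p).
\]
The \emph{exceptional} representations are the finitely many highest-weight modules
\begin{equation}\label{exc}
L_{a,b},\quad L^1_{a,b},\quad K_{a,b},\quad K_{p+a,b},\quad K_{a,p'+b},\qquad 0<a<p,\quad 0<b<p'.
\end{equation}

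\begin{theorem}\leavevmode
\begin{enumerate}
\item[\rm(a)] The indecomposable summands of repeated fusion products of the $K_{r,s}$, $K_{r,s}^*$ and $L_{r,s}$ are exactly the $B_k(x,y)$ and the exceptional representations. The only isomorphisms among them are $L_{a,b}=L_{p-a,p'-b}$. Whenever the left-hand side is not exceptional,
\begin{equation}\label{dict}
K_{r,s}=\Phi(\nabla_r)\otimes\bar\Phi(\bar\nabla_s),\qquad K_{r,s}^*=\Phi(\nabla_r^*)\otimes\bar\Phi(\bar\nabla_s^*),\qquad L^k_{a,b}=B_k(t_a,\bar t_b).
\end{equation}

\item[\rm(b)] Let $e=e(x)+e(y)$. Then $B_k(x,y)$ has rank $e+1$, and its endomorphism algebra is $(\C[\epsilon]/\epsilon^2)^{\otimes e}$.

\item[\rm(c)] The fusion rules are
\begin{equation}\label{main}
B_k(x,y)\otimes B_l(x',y')=\bigoplus_{i,u}\ \bigoplus_{j,w}\ \bigoplus_{h}\ N_{xx'}^{iu}\,\bar N_{yy'}^{jw}\,[v_kv_lv_iv_j:v_h]\ B_h(u,w).
\end{equation}

\item[\rm(d)] Any two Kac representations, exceptional or not, fuse as
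\begin{equation}\label{kac}
K_{r,s}\otimes K_{r',s'}=\bigoplus_{u,w}G(u)\otimes\bar G(w).
\end{equation}
Here $u$ and $w$ run over the indecomposable summands of $\nabla_r\otimes\nabla_{r'}$ and $\bar\nabla_s\otimes\bar\nabla_{s'}$, and $G(\nabla_j)=K_{j,1}$, $G(t_j)=T_j$. A term equals $\Phi(u)\otimes\bar\Phi(w)$ if $u$ or $w$ is projective, and is a Kac representation otherwise.

\item[\rm(e)] For $0<a,a'<p$ and $0<b,b'<p'$, write \eqref{kac} as $K_{a,b}\otimes K_{a',b'}=\bigoplus_{c,d}K_{c,d}\oplus R$, with $c\in S_p(a,a')$ and $d\in S_{p'}(b,b')$. Then
\begin{equation}\label{small}
L^1_{a,b}\otimes K_{a',b'}=\bigoplus_{c,d}L^1_{c,d}\oplus R,\qquad
L_{a,b}\otimes K_{a',b'}=L_{a,b}\otimes L_{a',b'}=\bigoplus_{c,d}L_{c,d}.
\end{equation}
Every product with an exceptional factor that is not covered by \eqref{kac} or \eqref{small} is given by \eqref{main} after the replacements
\begin{equation}\label{repl}
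L_{a,b}\mapsto0,\qquad L^1_{a,b}\mapsto B_1(x_{0,a},y_{0,b}),\qquad K_{mp+a,\,np'+b}\mapsto B_1(x_{m,a},y_{n,b}).
\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{s1}--\ref{s4}.

\subsection{Horizontal and Vertical Fusion Algebras}\label{s1}

The two directions are treated identically, so we state only the horizontal results. The first lemma is essentially known \cite{BGT}, and the second overlaps with \cite{MY,Xu}. We include short proofs of both.

\begin{lemma}\label{quantum}
The decomposition \eqref{rule} holds.
\end{lemma}

\begin{proof}
Work in the stable category of $\cU$, where projective modules vanish and the syzygy functor $\Omega$ commutes with tensor products. Put $\sigma(a)=p-a$. By (Q1), $\nabla_r=\Omega^{-1}\nabla_{r^-}$. Iterating and dualizing gives $x_{m,a}=\Omega^{-m}t_{\sigma^m(a)}$ for all $m\in\mathbb Z$.

Characters show that $t_a\otimes t_{a'}=\bigoplus_{c\in S_p(a,a')}t_c$ in the stable category. The set $S_p(a,a')$ consists of the $c$ with $a+a'+c$ odd and $|a-a'|<c<p-|p-a-a'|$. Hence $S_p(\sigma a,a')=\sigma S_p(a,a')$, and
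\[
x_{m,a}\otimes x_{m',a'}=\bigoplus_{c\in S_p(a,a')}\Omega^{-m-m'}t_{\sigma^{m+m'}(c)}=\bigoplus_{c\in S_p(a,a')}x_{m+m',c}
\]
stably. The summands on the right are indecomposable and not projective, which gives \eqref{rule}.
\end{proof}

Let $\cG\subset\cU$ consist of the modules $x$ that have a finite resolution $C_\bullet\to x$ by tilting modules. By the Ext vanishing in (Q2), morphisms in $\cG$ lift to chain maps, uniquely up to homotopy. The tensor product of two such resolutions is again one. Since fusion is right exact,
\[
G(x)=H_0(F(C_\bullet))
\]
defines a monoidal functor $\cG\to\cO$ that extends $F$. If $0\to x\to x'\to x''\to0$ is exact with $x,x'\in\cG$, a mapping cone resolves $x''$. Thus $x''\in\cG$, and $G(x)\to G(x')\to G(x'')\to0$ is exact. In particular, for $r=mp+a$ with $0<a<p$, the module $\nabla_r$ has the resolution
\begin{equation}\label{res}
\cdots\to t_{r^{--}}\to t_{r^-}\to t_r .
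\end{equation}
It ends in degree $m$, and all terms of lower degree are projective.

\begin{lemma}\label{G}
$G(\nabla_r)=K_{r,1}$ for all $r$. In particular, $T_r=K_{r,1}$ if $r\le p$ or $p\mid r$. For the other $r$, and all $s$, there is an exact sequence
\begin{equation}\label{flag}
0\to K_{r^-,s}\to T_r\otimes K_{1,s}\to K_{r,s}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds for $r=1,2$. Assume it for $r-1$ and $r$. Let $\pi:t_2\otimes\nabla_{r-1}\to\nabla_r$ be the surjection in (Q1), and let $\iota:\nabla_{r-1}\to t_2\otimes\nabla_r$ be its transpose under the self-duality of $t_2$. Since $\End\nabla_{r-1}=\C$ and $\Hom(\nabla_{r-1},\nabla_{r+1})=0$, the map $\iota$ is a non-zero multiple of the injection in (Q1). Hence $G(\nabla_{r+1})$ is the cokernel of
\[
G(\iota):K_{r-1,1}\to K_{2,1}\otimes K_{r,1}.
\]
This map is non-zero, being the transpose of the surjection $G(\pi)$.

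An equality $\Delta_{i,1}=\Delta_{j,1}$ with $i\ne j$ requires $p'(i+j)=2p$, which is impossible when $i+j$ is even. By (V3), the top of $K_{r-1,1}$ is therefore not a composition factor of $K_{r+1,1}$. So $\Hom(K_{r-1,1},K_{r+1,1})=0$, while $\End K_{r-1,1}=\C$. It follows that $G(\iota)$ is a non-zero multiple of the injection in (V4), and its cokernel is $K_{r+1,1}$.

Now (Q1) and (V4) give \eqref{flag}, except for injectivity on the left. Let $f_j$ be the polynomial with $f_j(\chi_2)=\chi_j$. The exact functor $K_{2,1}\otimes-$ induces an operator $\tau$ on the Grothendieck group of $\cO$, and (V4) shows that $f_j(\tau)$ sends $K_{1,s}$ to $K_{j,s}$. By (Q2), $T_r\otimes-$ induces $f_r(\tau)+f_{r^-}(\tau)$. The lengths in \eqref{flag} therefore add up, and the first map is injective.
\end{proof}

Since $G$ and $\bar G$ are monoidal, Lemma~\ref{G} and (V4) prove \eqref{kac}.

\subsection{Irreducible and Contragredient Representations}\label{s2}

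The inclusion $I\subset\one$ induces a natural map $\mu_X:I\otimes X\to X$. Its image is $I\cdot X$ and its cokernel is $E\otimes X$, so $X$ is minimal exactly when $\mu_X=0$. As $I$ is irreducible and not minimal, $E\otimes I=0$. Consequently
\[
X\text{ is minimal}\iff I\otimes X=0 .
\]
Minimal representations are thus closed under subquotients, extensions and fusion with any representation.

Call a morphism a \emph{weak isomorphism} if its kernel and cokernel are minimal. Call $X$ \emph{firm} if $\mu_X$ is an isomorphism. These notions are borrowed from the theory of idempotent ideals in rings; compare \cite{GR}. Firm representations are closed under sums, summands, cokernels and fusion with any representation. They have no non-zero minimal quotients.

\begin{lemma}\label{firm}\leavevmode
\begin{enumerate}
\item[\rm(i)] Every $\mu_X$ is a weak isomorphism, and $D\otimes-$ turns weak isomorphisms into isomorphisms.
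\item[\rm(ii)] $D\otimes X$ is always firm, and $I\otimes X$ is firm if $E\otimes X=0$.
\item[\rm(iii)] If $f$ is a non-zero endomorphism of $T_r$ and $g$ is a morphism whose image is not minimal, then $f\otimes g\neq0$. In particular, $T_r\otimes X=0$ implies that $X$ is minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
The two maps $I\otimes I\to I$ obtained by including one factor in $\one$ agree, because they agree after composition with $I\subset\one$. Hence $\mu_{I\otimes X}=1_I\otimes\mu_X$. If $j:Z\to I\otimes X$ is the kernel of $\mu_X$, naturality gives $j\mu_Z=1_I\otimes(\mu_Xj)=0$. So $Z$ is minimal, as is the cokernel $E\otimes X$.

If $f:X\to Y$ is surjective with minimal kernel, then $1_I\otimes f$ is an isomorphism by right exactness. If $f$ is injective with minimal cokernel, then $1_I\otimes f$ is surjective. Its kernel lies in $\ker\mu_X$, since $f\mu_X=\mu_Y(1_I\otimes f)$. The previous case then shows that $1_I\otimes1_I\otimes f$ is an isomorphism. As $D=I\otimes I$, factoring a weak isomorphism through its image proves (i). Applying these observations to $f=\mu_X$ proves (ii).

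For (iii), the transpose $\check f:T_r\otimes T_r\to\one$ of $f$ is non-zero, so its image contains $I$. The image of $\check f\otimes g$ then contains $I\cdot\operatorname{im}g\ne0$. But $\check f\otimes g$ factors through $1\otimes f\otimes g$. For the last claim, take $f$ and $g$ to be identities.
\end{proof}

The firm representations therefore form a braided monoidal category with unit $D$. The natural map $D\otimes Y\to Y$ gives
\begin{equation}\label{adj}
\Hom(X,D\otimes Y)=\Hom(X,Y)\qquad\text{for firm }X,
\end{equation}
with inverse $f\mapsto1_D\otimes f$.

The representation $T_p=L_{p,1}$ is firm. Indeed, $\mu_{T_p}$ is surjective because $T_p$ is irreducible and not minimal, and injective because $T_p\otimes-$ is exact. For $r\ge p$, the summand $T_r$ of $T_p\otimes T_2^{\otimes(r-p)}$ is then firm as well. So the right exact functor $\Phi$ takes firm values. It agrees with $F$ on projective modules. Tensoring projective resolutions gives natural isomorphisms $\Phi(x)\otimes\Phi(x')=\Phi(x\otimes x')$, compatible with associativity.

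\begin{lemma}\label{Phi}\leavevmode
\begin{enumerate}
\item[\rm(i)] $\Phi$ is faithful. For every $Z\in\cO$, the functor $\Phi(-)\otimes Z$ sends short exact sequences to complexes with minimal homology.
\item[\rm(ii)] $\Phi(x)=D\otimes G(x)$ for $x\in\cG$. In particular, $\Phi$ is a monoidal functor to the category of firm representations, and so it preserves duals.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_p\otimes\Phi(x)=F(t_p\otimes x)$ naturally in $x$, and $t_p\otimes-$ turns short exact sequences into split ones. Lemma~\ref{firm}(iii) gives the statement about homology. The functor $F(t_p\otimes-)$ is exact, and by Lemma~\ref{G} it kills no non-zero module. It is therefore faithful, and so is $\Phi$.

A projective resolution $P_\bullet\to t_1$ induces a map $\eta:\Phi(t_1)\to\one$. The resolution splits after tensoring with $t_p$, so $1_{T_p}\otimes\eta$ is an isomorphism. By Lemma~\ref{firm}, $\eta$ is a weak isomorphism and $\Phi(t_1)=D\otimes\Phi(t_1)=D$. If $C_\bullet\to x$ is a tilting resolution, then $P_\bullet\otimes C_\bullet$ is a projective resolution of $x$. This gives (ii).
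\end{proof}

From now on, $[X]$ denotes the class of $X\in\cO$ in the Grothendieck group modulo minimal representations. Weak isomorphisms preserve this class. If $[X]=[L]$ for a non-minimal irreducible $L$, then a submodule of $X$ maps to both $X$ and $L$ by weak isomorphisms, so $D\otimes X=D\otimes L$.

\begin{lemma}\label{irr}
For $k,r,s\ge1$, $1\le a\le p$ and $1\le b\le p'$,
\[
\Phi(v_k)=\bar\Phi(\bar v_k)=D\otimes L^k_{1,1},\qquad K_{a,b}\otimes L^k_{1,1}=L^k_{a,b},\qquad K^*_{r,s}=\Phi(\nabla_r^*)\otimes\bar\Phi(\bar\nabla_s^*).
\]
In particular, $B_k(t_a,\bar t_b)=D\otimes L^k_{a,b}$.
\end{lemma}

\begin{proof}
For $p\nmid r$ we have $[\Phi(\nabla_r)]=[L_{r,1}]+[L_{r^+,1}]$, and the first term vanishes if $r<p$. Induction along $r\mapsto r^+$, using (Q1) and Lemma~\ref{Phi}(i), gives $[\Phi(\ell_r)]=[L_{r^+,1}]$. Together with $\Phi(\ell_{kp})=L_{kp,1}$ and (Q3), this shows that
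\[
\Phi(v_k\otimes t_a)=D\otimes L^k_{a,1}.
\]
The case $a=1$ and its vertical counterpart prove the first claim. It follows that $[K_{a,1}\otimes L^k_{1,1}]=[L^k_{a,1}]$.

The exact functor $K_{1,b}\otimes-$ sends $K_{r,1}$ to $K_{r,b}$. By (V3), the same induction gives $[K_{1,b}\otimes L_{r,1}]=[L_{r,b}]$ for $r\ge p$. Hence $X=K_{a,b}\otimes L^k_{1,1}$ has class $[L^k_{a,b}]$. The functor $K_{a,b}\otimes-$ is self-adjoint and preserves minimal representations, so $X$ has no non-zero minimal submodule or quotient. Its only non-minimal composition factor is therefore both its socle and its top, and $X=L^k_{a,b}$.

Next we show that $K^*_{r,s}$ is firm. If $p\mid r$, it equals $T_r\otimes K_{1,s}^*$. If $p\nmid r$, splicing two copies of \eqref{flag} and taking contragredients gives an exact sequence
\[
T_{r^{++}}\otimes K^*_{1,s}\to T_{r^+}\otimes K_{1,s}^*\to K^*_{r,s}\to0
\]
whose first two terms are firm.

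By Lemma~\ref{Phi}(ii), $Y=\Phi(\nabla_r^*)\otimes\bar\Phi(\bar\nabla_s^*)$ is dual to $D\otimes K_{r,s}$ in the category of firm representations. For firm $X$ we obtain natural isomorphisms
\[
\Hom(X,Y)=\Hom(X\otimes K_{r,s},D)=\Hom(X,K^*_{r,s}),
\]
and Yoneda's lemma gives $Y=K_{r,s}^*$.
\end{proof}

The first identity in Lemma~\ref{irr} says that the two directions share the representations $V_k$. Since $\Phi$ and $\bar\Phi$ are monoidal, this proves \eqref{main}.

\subsection{Indecomposable Representations of Rank 1, 2 or 3}\label{s3}

We now show that the terms in \eqref{main} cannot be decomposed further. For a tilting module $t$, put
\[
\varphi(t)=\sum_{l\ge1}\dim\Hom(t,v_l)\,v_l\ \in\Lambda .
\]
By (Q1), $\varphi(t_1)=v_1$ and $\varphi(t_{(l+1)p-1})=v_l$ for $l\ge1$, while $\varphi(t_r)=0$ for all other $r$.

\begin{lemma}\label{hom}
For tilting modules $t$ and $\bar t$,
\[
\dim\Hom\big(\Phi(t)\otimes\bar\Phi(\bar t\,),V_j\big)=[\varphi(t)\bar\varphi(\bar t\,):v_j].
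\]
Consequently, $\dim\End B_k(x,y)=2^{e(x)+e(y)}$.
\end{lemma}

\begin{proof}
Both sides of the first formula are additive in $t$ and $\bar t$, so formal differences are allowed. Comparing characters, we can write $t_r=v_l\otimes t_f\otimes w$, where
\[
(l,f,w)=\begin{cases}(1,\ 1,\ t_r),& r<p,\\ (l,\ p,\ t_1),& r=lp,\\ (l,\ p,\ t_{a+1}-t_{a-1}),& r=lp+a,\quad l\ge1,\quad 0<a<p.\end{cases}
\]
Write $\bar t_s$ in the same way, with data $(\bar l,\bar f,\bar w)$. Take a term $t_c$ of $w$ and a term $\bar t_d$ of $\bar w$, so that $c\le p$ and $d\le p'$. By \eqref{adj}, Lemma~\ref{irr} and the self-adjointness of $K_{c,d}\otimes-$, this pair contributes
\[
\sum_{i\in S(l,\bar l)}\dim\Hom\big(D\otimes L^i_{f,\bar f}\otimes K_{c,d},\,L^j_{1,1}\big)
=\sum_{i\in S(l,\bar l)}\dim\Hom\big(D\otimes L^i_{f,\bar f},\,L^j_{c,d}\big).
\]
The map $D\otimes L^i_{f,\bar f}\to L^i_{f,\bar f}$ is surjective with minimal kernel. The sum therefore equals $\delta_{cf}\,\delta_{d\bar f}\,[v_lv_{\bar l}:v_j]$. The coefficient of $t_f$ in $w$ is $1$ if $r=1$ or $r=(l+1)p-1$, and $0$ otherwise. This proves the first formula.

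For $x\in\cX$, the module $x\otimes x^*$ is tilting by \eqref{rule} and (Q2). We claim that
\begin{equation}\label{phi}
\varphi(x\otimes x^*)=2^{e(x)}v_1+\lambda,
\end{equation}
where $\lambda$ involves only $v_l$ with $l$ even, and $\lambda=0$ if $p$ is odd.

If $x=t_{p+a}$, the coefficient of $v_l$ is $\dim\Hom(t_{p+a},t_{lp+a})$, which is the size of the set $\{p\pm a\}\cap\{lp\pm a\}$. This is $2^{e(x)}$ for $l=1$. For $l>1$ it vanishes unless $l=2$ and $p=2a$.

If $x=x_{\pm m,a}$ with $m\ge0$, put $r=mp+a$. The character of $x\otimes x^*$ is $\chi_1+\chi_3+\dots+\chi_{2r-1}$. Its labels in the chain $1,1^+,1^{++},\dots$ are
\[
1,\quad 2p-1,\ 2p+1,\quad\dots,\quad 2mp-1,\ 2mp+1,
\]
so the corresponding summands are $t_1,t_{2p+1},\dots,t_{2mp+1}$. Thus $t_1$ occurs once, and no $t_{(l+1)p-1}$ with $l$ odd occurs. For $l$ even, the label $(l+1)p-1$ is odd only if $p$ is even. This proves \eqref{phi}.

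Duality in the category of firm representations now gives
\[
\dim\End B_k(x,y)=\sum_{j\in S(k,k)}\big[\varphi(x\otimes x^*)\,\bar\varphi(y\otimes y^*):v_j\big].
\]
At most one of $p,p'$ is even, so at most one factor has a non-zero term $\lambda$. The set $S(k,k)$ consists of odd numbers and contains $1$. The sum is therefore $2^{e(x)+e(y)}$.
\end{proof}

\begin{lemma}\label{rank}
Part {\rm(b)} of the theorem holds, so every $B_k(x,y)$ is indecomposable. For $a,b>0$, the generating function of the Jordan cells of size 3 in $B_k(t_{p+a},\bar t_{p'+b})$ is the character of $L_{kp+a,\,p'-b}$.
\end{lemma}

\begin{proof}
Write $B_k(x,y)=A\otimes\bar A$ with $A=\Phi(v_k\otimes x)$ and $\bar A=\bar\Phi(y)$. Let $N_X\in\End X$ denote the nilpotent part of $L_0$ on $X$.

The twist is a scalar on $K_{2,1}$, on $K_{1,2}$ and on their product $K_{2,2}$. By the balancing identity, their double braiding is
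\[
e^{2\pi i(\Delta_{2,2}-\Delta_{2,1}-\Delta_{1,2})}=-1 .
\]
The double braiding of $K_{2,1}^{\otimes i}$ with $K_{1,2}^{\otimes j}$ is then $(-1)^{ij}$. Since $A$ and $\bar A$ are quotients of sums of such powers, their double braiding squares to the identity. Hence $\theta^2_{A\otimes\bar A}=\theta_A^2\otimes\theta_{\bar A}^2$. Taking logarithms of the unipotent parts gives
\begin{equation}\label{N}
N_{A\otimes\bar A}=N_A\otimes1+1\otimes N_{\bar A}.
\end{equation}

If $e(x)=0$, Lemma~\ref{hom} applied to $A=B_k(x,\bar t_1)$ gives $\End A=\C$, so $N_A=0$. If $e(x)=1$, then $A=T_r$ with $r=kp+a$. On both $t_2^{\otimes(r-1)}$ and $K_{2,1}^{\otimes(r-1)}$, the twist is a non-zero multiple of the full-twist braid. Thus $\theta_A$ is proportional to the image under $F$ of the twist of $t_r$. By (Q1), (Q4) and faithfulness, $N_A$ is a non-zero multiple of $F(\nu_r)\ne0$, and $N_A^2=0$. The same statements hold for $\bar A$.

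Non-zero quotients of $A$ and $\bar A$ are not minimal. By Lemma~\ref{firm}(iii), exactly $e$ of the two terms in \eqref{N} are non-zero, and their product is non-zero when $e=2$. They commute and square to zero, so they generate a copy of $(\C[\epsilon]/\epsilon^2)^{\otimes e}$. By Lemma~\ref{hom} this is the whole endomorphism algebra, and it is local. Also $N=N_{A\otimes\bar A}$ satisfies $N^e\ne0=N^{e+1}$, so the rank is $e+1$.

Let $e=2$. By (Q1), $N^2=2N_A\otimes N_{\bar A}$ factors through a surjection onto
\[
\Phi(\ell_{kp-a})\otimes\bar\Phi(\bar\ell_{p'-b})=D\otimes L^k_{p-a,\,p'-b}.
\]
For minimal $M$ we have $T_r\otimes M=0$, so $\Hom(M,T_r\otimes\bar A)=0$. The image of $N^2$ is thus a non-zero quotient of $D\otimes L^k_{p-a,p'-b}$ without minimal submodules. It must be $L^k_{p-a,p'-b}=L_{kp+a,p'-b}$. Its character counts the cells of size 3.
\end{proof}

\begin{lemma}\label{distinct}
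The representations $B_k(x,y)$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
By (Q3), the Grothendieck group of $\cU$ is a free $\Lambda$-module with basis $t_1,\dots,t_p$. By (V2) and Lemmas~\ref{Phi}(i) and~\ref{irr}, the Grothendieck group of $\cO$ modulo minimal representations is $\Lambda^p\otimes_\Lambda\Lambda^{p'}$, with
\[
[B_k(x,y)]=[v_k\otimes x]\otimes[y].
\]
With $v_0=0$, the possible classes $[y]$ are
\[
[y_{\pm n,b}]=v_{n+1}\bar t_b+v_n\bar t_{p'-b},\qquad \bar t_{p'},\qquad[\bar t_{p'+b}]=v_2\bar t_b+2\bar t_{p'-b}.
\]
As $p'$ is odd, $b\ne p'-b$, and each of these vectors has coprime coordinates in the factorial ring $\Lambda$. Hence $[B_k(x,y)]$ determines both $[y]$ and $[v_k\otimes x]$, the common sign being fixed by positivity. The class $[y]$ determines $y$ up to duality.

The character of $v_k\otimes x$ vanishes at $z=e^{i\pi/p}$ exactly when $x$ is projective. In that case it is the character of $t_{kp+a}$ and determines $k$ and $a$. Otherwise $x=x_{\pm m,a}$, and the character determines $(z^{kp}-z^{-kp})(z^r-z^{-r})$ with $r=mp+a$. This determines the set $\{kp,r\}$, and hence $k$ and $r$ because $p\nmid r$.

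Only the signs of $m$ and $n$ remain. Suppose that $B_k(x_{m,a},y)=B_k(x_{-m,a},y')$ with $m\ne0$, and fuse both sides with $\Phi(x_{m,1})$. The left side acquires the summand $B_k(x_{2m,a},y)$. Every indecomposable summand on the right has horizontal label $x_{0,a}$ or a projective horizontal label. This contradicts the Krull--Schmidt theorem and what we have just shown. The sign of $n$ is treated in the same way.
\end{proof}

\subsection{Full Fusion Algebra}\label{s4}

We can now finish the proof of the theorem. Parts (b) and (c) are established. Part (d) follows from \eqref{kac}: a term with a projective label is firm, so Lemma~\ref{Phi}(ii) applies to it, and (V4) applies to the other terms.

\medskip\noindent\emph{The non-exceptional generators.}
By Lemmas~\ref{Phi} and~\ref{irr}, each identity in \eqref{dict} holds once its left side is firm. The representation $K^*_{r,s}$ is always firm. By (V5), $L^k_{a,b}=K_{a,b}\otimes L^k_{1,1}$ is firm if $k\ge2$, and it is also firm if $a=p$ or $b=p'$. The Kac representation $K_{r,s}$ is firm if $p\mid r$ or $p'\mid s$.

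For the other Kac representations, write $r=mp+a$ and $s=np'+b$. Then $K_{r,s}$ is $H_0$ of $F(C_\bullet)\otimes\bar F(\bar C_\bullet)$, with the resolutions \eqref{res}. All terms of degree less than $m+n$ are firm. If $m+n\ge2$, then $K_{r,s}$ is a cokernel of a map between firm representations, so it is firm. The generators not yet covered are precisely those in \eqref{exc}.

\medskip\noindent\emph{The exceptional generators.}
These are highest-weight modules, hence indecomposable. By (V3), their tops and socles distinguish them, apart from $L_{a,b}=L_{p-a,p'-b}$. For example, $K_{p+a,b}$ and $K_{a,p'+b}$ both have socle $L^2_{a,b}$, but their tops $L^1_{p-a,b}$ and $L^1_{a,p'-b}$ differ.

None of them is firm, so none is a $B_k(x,y)$. Indeed, $L_{a,b}$ and $K_{a,b}$ have minimal quotients, and $D\otimes L^1_{a,b}=K_{a,b}^*$ has length two. By \eqref{flag}, $I\otimes K_{p+a,b}$ is the cokernel of a map from the irreducible $L^1_{p-a,b}$ to $T_{p+a}\otimes K_{1,b}$, which has length four. It therefore has length at least three, whereas $K_{p+a,b}$ has length two. The case of $K_{a,p'+b}$ is symmetric.

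\medskip\noindent\emph{The remaining products.}
We have $L^1_{a,b}=I\otimes K_{a,b}$, $L_{a,b}=E\otimes K_{a,b}$ and $E\otimes E=E$. The representation $R$ in (e) is firm, so $I\otimes R=R$ and $E\otimes R=0$. This gives \eqref{small}.

Let $X\otimes Y$ be any other product with an exceptional factor, not covered by \eqref{kac}. If one factor is firm, so is the product. Otherwise we may take $X$ to be $L_{a,b}$ or $L^1_{a,b}$, and $Y$ to satisfy $E\otimes Y=0$. The product is then $0$ or $K_{a,b}\otimes I\otimes Y$, which is firm by Lemma~\ref{firm}(ii). In every case
\[
X\otimes Y=(D\otimes X)\otimes(D\otimes Y),
\]
and $D\otimes-$ performs the replacements \eqref{repl}. This proves (e).

The direct sums of the representations listed in (a) thus contain the generators and are closed under fusion. Conversely, each factor in \eqref{B} is a summand of a product of generators, so every $B_k(x,y)$ occurs. Together with Lemmas~\ref{rank} and~\ref{distinct}, this proves (a).\qed

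\subsection{Kac Representations Revisited}

For $k,l\ge1$, $0\le a<p$ and $0\le b<p'$, we extend the notation of \cite{RP1,RP2} by putting
\[
\R^{a,0}_{kp,s}=T_{kp+a}\otimes K_{1,s},\qquad \R^{0,b}_{r,lp'}=K_{r,1}\otimes\bar T_{lp'+b},\qquad\R^{a,b}_{kp,lp'}=T_{kp+a}\otimes\bar T_{lp'+b}.
\]
By Lemma~\ref{G}, $\R^{a,b}_{r,s}$ has a filtration with one factor $K_{i,j}$ for each $i\in\{r\pm a\}$ and $j\in\{s\pm b\}$. Since $T_{kp+a}=V_k\otimes T_{p+a}$, and likewise vertically,
\begin{equation}\label{corner}
\R^{a,b}_{kp,lp'}=\bigoplus_{j\in S(k,l)}\R^{a,b}_{jp,p'} .
\end{equation}

\begin{corollary}
The fusion algebra generated by all Kac representations has the following basis of indecomposable representations:
\begin{equation}\label{basis}
K_{r,s},\quad\R^{a,0}_{kp,s},\quad\R^{0,b}_{r,kp'},\quad\R^{a,b}_{kp,p'}\qquad(p\nmid r,\ \ p'\nmid s,\ \ k\ge1,\ \ 0\le a<p,\ \ 0\le b<p').
\end{equation}
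The rank is one more than the number of non-zero upper indices. Under fusion and passage to summands, the algebra is generated by $K_{2,1}$, $K_{p+1,1}$, $K_{1,2}$ and $K_{1,p'+1}$. Imposing $r<p$ and $s<p'$ in \eqref{basis} gives a basis of the fundamental algebra $\langle K_{2,1},K_{1,2}\rangle$.
\end{corollary}

\begin{proof}
By \eqref{rule}, the direct sums of the $\nabla_r$ and $t_r$ are closed under tensor products. They are generated by $t_2$ and $\nabla_{p+1}$, since $t_r$ is a summand of $t_2^{\otimes(r-1)}$ and $x_{m,a}$ is a summand of $x_{1,1}^{\otimes m}\otimes t_a$. The powers of $t_2$ alone give exactly the tilting modules. Now apply $G$ and $\bar G$, and use \eqref{corner} and the theorem.
\end{proof}

\subsection{Comparison with Rasmussen and Pearce}

Let $(p,p')=(2,3)$. The last basis in the corollary is the list conjectured in \cite{RP1}. The ranks agree, and the Kac filtrations above give the characters stated there. To compare the products, put $v=v_2$ and $A_b=\bar t_{3+b}$. Multiplying characters, we find horizontally
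\[
t_2t_2=t_3,\qquad t_2t_3=(2+v)\,t_2,\qquad t_3t_3=(2+v)\,t_3,
\]
and vertically
\begin{align*}
\bar t_2\bar t_2&=\bar t_1+A_0, & \bar t_2A_0&=A_1,\\
\bar t_2A_1&=A_2+2A_0, & \bar t_2A_2&=A_1+vA_0,\\
A_0A_0&=A_2+A_0, & A_0A_1&=2A_1+vA_0,\\
A_0A_2&=vA_1+2A_0, & A_1A_1&=vA_1+2A_2+4A_0,\\
A_1A_2&=2A_1+v(A_2+2A_0), & A_2A_2&=vA_1+2A_2+v^2A_0 .
\end{align*}
The functors $F$ and $\bar F$ send $v_kt_{2+a}$ to $\R^{a,0}_{2k,1}$ and $v_kA_b$ to $\R^{0,b}_{1,3k}$. Multiplying the projective factors by $v_k$ and $v_{k'}$ therefore gives the horizontal and vertical rules of \cite{RP1}, line by line. The multiplicities $\delta^{(2)}$ and $\delta^{(4)}$ in those rules are the coefficients of $(2+v)v_kv_{k'}$, $v\,v_kv_{k'}$ and $v^2v_kv_{k'}$, with the convention $v_{-j}=-v_j$.

All other products in \cite{RP1} are obtained from these rules by separating the two directions and using \eqref{corner}. The conjectured fusion algebra is therefore proved. Lemma~\ref{rank} also shows that the cells of size 3 in $\R^{1,b}_{2k,3}$ are counted by the irreducible character of weight $\Delta_{2k+1,3-b}=\Delta_{1,3k+b}$, as their lattice analysis indicated.

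The corollary determines the extension $\langle(2,1),(3,1),(1,2),(1,4)\rangle$ proposed at the end of \cite{RP1}. For example,
\begin{align*}
K_{3,1}\otimes K_{3,1}&=K_{5,1}\oplus\R^{1,0}_{2,1},\\
K_{1,4}\otimes K_{1,4}&=K_{1,3}\oplus K_{1,7}\oplus\R^{0,2}_{1,3},\\
K_{3,4}\otimes K_{3,4}&=K_{5,3}\oplus K_{5,7}\oplus\R^{1,0}_{2,3}\oplus\R^{1,0}_{2,7}\oplus\R^{0,2}_{5,3}\oplus\R^{1,2}_{2,3}.
\end{align*}
The rank-2 representations $\R^{1,0}_{2,7}$ and $\R^{0,2}_{5,3}$ lie outside the fundamental algebra. A product with a contragredient is $K_{3,1}\otimes K_{3,1}^*=K^*_{1,1}\oplus\R^{1,0}_{4,1}$.

\subsection{Comparison with McRae and Sopin}

The rule \eqref{kac} extends the products (V4) of \cite{MS1} to arbitrary pairs of Kac representations. For two non-minimal irreducible representations, the theorem gives
\begin{equation}
L^k_{a,b}\otimes L^l_{a',b'}=\bigoplus_{j\in S(k,l)}V_j\otimes F(t_a\otimes t_{a'})\otimes\bar F(\bar t_b\otimes\bar t_{b'}).
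\end{equation}
For $a=a'=b=b'=1$ this is \cite[Theorem 2.1]{MS2}. We used only the case $k=1$ of that theorem, so the other cases provide a check. In percolation, the irreducible representation $L_{3,2}$ of weight $1$ satisfies $L_{3,2}\otimes L_{3,2}=K^*_{1,1}\oplus K_{1,3}$. This accounts for the difficulty noted in \cite{RP1}: an algebra that contains the irreducible subquotients of $K_{1,1}$ and $K_{1,2}$ must also contain contragredient Kac representations.

\section{Conclusion}

For all coprime $p,p'\ge2$, the Kac, contragredient Kac and irreducible representations generate a fusion algebra whose basis and structure constants are now explicit. It consists of one three-label family $B_k(x,y)$ and finitely many exceptional representations. Each direction of the Kac table contributes at most one square-zero term to $L_0$, which is why rank 3 occurs and rank 4 does not. The fundamental algebra of critical percolation is a subalgebra, with exactly the rules conjectured in \cite{RP1}.

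Our results concern the fusion of Virasoro representations. We have not proved that the lattice boundary conditions of \cite{PRZ,RP1} converge to these representations in the scaling limit. Nor have we computed logarithmic couplings or classified all indecomposable objects of $\cO$.

\begin{thebibliography}{99}
\bibitem{PRZ} P.A. Pearce, J. Rasmussen and J.-B. Zuber, \emph{Logarithmic minimal models}, J. Stat. Mech. (2006) P11017.
\bibitem{EF} H. Eberle and M. Flohr, J. Phys. {\bf A39} (2006) 15245--15286.
\bibitem{RS} N. Read and H. Saleur, \emph{Associative-algebraic approach to logarithmic conformal field theories}, arXiv:hep-th/0701117.
\bibitem{RP1} J. Rasmussen and P.A. Pearce, \emph{Fusion algebra of critical percolation}, arXiv:0706.2716.
\bibitem{RP2} J. Rasmussen and P.A. Pearce, \emph{Fusion algebras of logarithmic minimal models}, arXiv:0707.3189.
\bibitem{Ras} J. Rasmussen, \emph{Classification of Kac representations in the logarithmic minimal models $\LM(1,p)$}, arXiv:1012.5190.
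\bibitem{BGT} P.V. Bushlanov, A.M. Gainutdinov and I.Yu. Tipunin, \emph{Kazhdan--Lusztig equivalence and fusion of Kac modules in Virasoro logarithmic models}, arXiv:1102.0271.
\bibitem{GV} A.M. Gainutdinov and R. Vasseur, \emph{Lattice fusion rules and logarithmic operator product expansions}, arXiv:1203.6289.
\bibitem{Bel} J. Bellet\^ete, \emph{Fusion rules for the Temperley--Lieb algebra and its dilute generalisation}, arXiv:1505.02112.
\bibitem{MRR} A. Morin-Duchesne, J. Rasmussen and D. Ridout, \emph{Boundary algebras and Kac modules for logarithmic minimal models}, arXiv:1503.07584.
\bibitem{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout and J. Yang, \emph{Tensor categories arising from the Virasoro algebra}, Adv. Math. {\bf 380} (2021) 107601.
\bibitem{MS1} R. McRae and V. Sopin, \emph{Fusion and (non)-rigidity of Virasoro Kac modules in logarithmic minimal models at $(p,q)$-central charge}, arXiv:2302.08907.
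\bibitem{MS2} R. McRae and V. Sopin, \emph{A tensor category construction of the $W_{p,q}$ triplet vertex operator algebra and applications}, SIGMA {\bf 22} (2026) 012, arXiv:2508.18895.
\bibitem{MY} R. McRae and J. Yang, \emph{The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels}, arXiv:2312.01088.
\bibitem{Xu} S. Xu, \emph{Exactness and Drinfeld--Sokolov realization of the McRae--Yang tensor functors}, arXiv:2608.13869.
\bibitem{Nak} H. Nakano, \emph{Fusion rules for the triplet $W$-algebra $\mathcal W_{p_+,p_-}$}, arXiv:2308.15954.
\bibitem{FGST} B.L. Feigin, A.M. Gainutdinov, A.M. Semikhatov and I.Yu. Tipunin, Nucl. Phys. {\bf B757} (2006) 303--343.
\bibitem{GRW} M.R. Gaberdiel, I. Runkel and S. Wood, \emph{Fusion rules and boundary conditions in the $c=0$ triplet model}, J. Phys. {\bf A42} (2009) 325403.
\bibitem{ALSW} R. Allen, S. Lentner, C. Schweigert and S. Wood, \emph{Duality structures for module categories of vertex operator algebras and the Feigin Fuchs boson}, arXiv:2107.05718.
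\bibitem{Wang} W. Wang, \emph{Rationality of Virasoro vertex operator algebras}, Int. Math. Res. Not. (1993) 197--211.
\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem{And} H.H. Andersen, \emph{Tensor products of quantized tilting modules}, Commun. Math. Phys. {\bf 149} (1992) 149--159.
\bibitem{AT} H.H. Andersen and D. Tubbenhauer, \emph{Diagram categories for $U_q$-tilting modules at roots of unity}, Transform. Groups {\bf 22} (2017) 29--89.
\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Mathematics 1800, Springer, 2003.
\end{thebibliography}

\end{document}
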